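# Varieties with one apparent secant space

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X\subset\mathbb P^{h(n+1)-1}$ be an irreducible, non degenerate variety of dimension $n$. Counting parameters, one expects a general vector to be a sum of $h$ vectors of the cone over $X$ in finitely many ways. When there is exactly one way, $X$ is called *generically identifiable*, and the decomposition is a *canonical form of length $h$*. For $h=2$ these are the varieties with one apparent double point, or OADP varieties.

The classical canonical forms are those of Sylvester, for binary forms of odd degree and for cubic surfaces, and that of Hilbert, for plane quintics. Galuppi and Mella [GM], completing [Me], proved that no other Veronese variety has one. For arbitrary varieties, classifications exist only in low dimension. Curves and smooth surfaces are treated in [CR1]. For $h=2$, smooth threefolds are treated in [CMR], all surfaces in [CR2], and a class of normal threefolds in the thesis of Cesca Filho [Ce].

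The aim of this work is a structure theorem valid in every dimension and for arbitrary singularities. Under a non-defectivity assumption, it says that every long canonical form is governed by a pencil on $X$, as happens for binary forms.

Our tool is the projection $\tau:X\dashrightarrow\mathbb P^n$ from the tangent spaces at $h-1$ general points $x_j$. We say that $X$ is a *Bronowski variety* if $\tau$ is birational. Generically identifiable varieties are Bronowski varieties [CR1, Corollary 4.5]. The converse is the *Bronowski conjecture* [Br]. Massarenti and Mella [MM] disproved it, and proposed that it should hold when the Gauss map is non degenerate.

The second fundamental form at $x_j$ parametrizes a subvariety $V_j\subset\mathbb P^n$. We call $X$ *ordinary* if the $V_j$ are hypersurfaces. They are then the *fundamental hypersurfaces*, introduced for $h=2$ in [CR2]. Equivalently, the join of the tangent variety of $X$ with $h-2$ copies of $X$ has the expected dimension. This is the setting of [CR2] and [Ce], but it is a real assumption: the examples of [MM] are not ordinary.

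Let $\delta\le 2^{n-1}$ be the degree of the $V_j$. The degree $d$ of the linear system defining $\sigma=\tau^{-1}$ is at least $2(h-1)\delta+1$. For some results we use the following extension of the hypothesis of [Ce], in which normality is not required:

> **(H)** $X$ is an ordinary Bronowski variety and $d=2(h-1)\delta+1$.

An ordinary Bronowski variety is *of Sylvester type* if there is a rational map $t:X\dashrightarrow\mathbb P^1$, independent of the points $x_j$, with the following property: $t\circ\sigma$ is given by a pencil of hypersurfaces of degree $\delta$, whose member over $t(x_j)$ is $V_j$.

The main results, in which $n\ge 2$, are the following.

In Chapter 2 we prove the structure theorem (Theorem 2.3.1).

**Theorem A.** *Let $X$ be an ordinary Bronowski variety, for instance an ordinary generically identifiable variety.*

*(i) Either $h\le n+5$, or the fundamental hypersurfaces belong to a pencil.*

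*(ii) If $h\ge\binom{2n+2}{n+1}+2$, then $X$ is of Sylvester type.*

*(iii) If (H) holds and $h\ge n+6$, then $X$ is of Sylvester type, and the general fibre of $t$ has degree at most $2^{n^2}$, whatever $h$ is.*

Hilbert's quintic has $h=n+5$, and its fundamental curves do not belong to a pencil. Varieties of Sylvester type exist for all $n$ and $h$. The proof rests on one observation: the ramification divisor of $\tau$ has multiplicity exactly $n+3$ at each $x_j$, however large $h$ is.

In Chapter 3 we study hypothesis (H) (Theorems 3.2.1 and 3.4.1).

**Theorem B.** *Every variety satisfying (H) is generically identifiable.*

For $h=2$, the conjecture was proved in [CR2] for normal, linearly normal varieties with $\delta=1$, and checked case by case in [Ce] for the threefolds found there. In the situation of Theorem A (iii) we also obtain an analogue of Sylvester's canonizant. Section 3.3 shows that in Theorem B one cannot replace (H) by "ordinary Bronowski". The example has $h=2$ and contradicts the amended conjecture of [MM].

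**Theorem C.** *Let $X$ be smooth, of Picard number one, and satisfy (H) with $h\ge3$. Then $X$ is the quintic Veronese surface or the cubic Veronese threefold.*

We obtain nothing for varieties that are not ordinary. We do not know whether the bound $n+5$ is attained for $n\ge3$, nor whether the threshold in Theorem A (ii) can be lowered to $n+6$.

## Chapter 1. Preliminaries

### 1.1 Notations and basic definitions

We work over $\mathbb C$. Throughout, $n\ge2$, $h\ge2$ and
$$k=h-1 .$$
The vector space $W$ has dimension $h(n+1)$, and $X\subset\mathbb P(W)$ is irreducible, non degenerate, of dimension $n$. We write $X^\circ$ for its smooth locus, $H$ for the hyperplane class and $X(h)$ for the symmetric product. The cones over $X$ and over the tangent space $T_xX$ are $\widehat X$ and $\widehat T_x$. A *chart* at $x\in X^\circ$ is a holomorphic germ $\chi:(\mathbb C^n,0)\to W\setminus\{0\}$ lifting a local parametrization of $X$ at $x$.

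Fix a countable algebraically closed field $\mathbb F\subset\mathbb C$ over which $X$ is defined. The *centre* $(x_1,\dots,x_k)\in X^k$ is taken generic over $\mathbb F$. Every permutation of the $x_j$ is then induced by an automorphism of $\mathbb C$ over $\mathbb F$. Such automorphisms preserve degrees, multiplicities and linear relations among divisors. We refer to this by the words *by symmetry*. Algebraic constructions and properties of the generic centre extend to all centres in a dense Zariski open set.

Set $\Lambda=\widehat T_{x_1}+\dots+\widehat T_{x_k}$ and $N=W/\Lambda$, and let $\pi:W\to N$ be the quotient map. The variety $X$ is *Bronowski* if $\pi$ induces a birational map
$$\tau:X\dashrightarrow\mathbb P(N)=\mathbb P^n .$$
We assume this from now on. Then $\pi|_{\widehat X}$ is birational too. Its inverse $\widehat\sigma:N\dashrightarrow W$ is homogeneous of degree one, and induces $\sigma=\tau^{-1}$.

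For a chart $\chi$, put $f=\pi\circ\chi$. The local equations
$$\det(f,\partial_1f,\dots,\partial_nf)=0$$
define a divisor $\Theta\equiv K_{X^\circ}+(n+1)H$ on $X^\circ$. Its support consists of the points $y$ with $\Lambda+\widehat T_y\ne W$. So it is a slice of the Terracini locus of [BC].

For a chart at $x_j$ we have
$$f(u)=Q_j(u)+\text{terms of order at least }3,$$
where $Q_j:\mathbb C^n\to N$ is a quadratic map. Let $V_j\subset\mathbb P(N)$ be the closure of its projectivized image.

**Definition 1.1.1.** The Bronowski variety $X$ is *ordinary* if the $V_j$ are hypersurfaces. We then denote by $\Phi_j$ an irreducible equation of $V_j$, and by $\delta$ its degree.

By Bézout's theorem, $\delta\le2^{n-1}$. Consider the join of the tangent variety of $X$ with $h-2$ copies of $X$, studied for Veronese varieties in [BB]. By Terracini's Lemma, its general affine tangent space is $\pi^{-1}(\operatorname{im}d_vQ_1)$, with $v$ general. Hence $X$ is ordinary if and only if this join is a hypersurface.

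### 1.2 The tangential projection

Suppose $X$ is ordinary. Let $\widetilde X$ be the blow up of $X^\circ$ at $x_1,\dots,x_k$, with exceptional divisors $E_j$. Set
$$M=H-2\sum_jE_j,\qquad \Omega=\widetilde X\setminus\widetilde\Theta,$$
where $\widetilde\Theta$ is the strict transform of $\Theta$. Let $Z_j\equiv\delta H$ be the divisor of $\Phi_j\circ\pi$ on $X^\circ$.

**Lemma 1.2.1.** *The following hold.*

*(i) $\operatorname{mult}_{x_j}\Theta=n+3$.*

*(ii) The map $\tau:\Omega\to\mathbb P^n$ is an open immersion. On $\Omega$ one has $\tau^*\mathcal O(1)=M$ and $\tau^*V_j=E_j$. In particular, the $V_j$ are distinct.*

*(iii) $Z_j$ is supported on $\Theta$. It has multiplicity $2\delta+1$ at $x_j$, and $2\delta$ at $x_i$ for $i\ne j$.*

*Proof.* The linear forms on $N$ give sections of $M$. Near a point of $E_j$, use coordinates $u=sv$, with $v=(1,v_2,\dots,v_n)$. These sections are then the components of
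$$g(s,v)=f(sv)/s^2=Q_j(v)+O(s).$$
Put $J=\det(g,\partial_sg,\partial_{v_2}g,\dots,\partial_{v_n}g)$. The change of coordinates has Jacobian $s^{n-1}$, and $f=s^2g$. Hence
$$\det(f,\partial_1f,\dots,\partial_nf)=s^{2(n+1)-(n-1)}J=s^{n+3}J .$$

The function $J$ is nonzero exactly where $g\ne0$ and $\tau$ is étale. The map $\tau$ is birational and sends $E_j$ onto a divisor. So it is a local isomorphism at the general point of $E_j$, where $g\ne0$. Therefore $s$ does not divide $J$, which proves (i).

It follows that $J$ is a local equation of $\widetilde\Theta$. So on $\Omega$ our sections generate $M$, and $\tau$ is étale and birational. By Zariski's Main Theorem it is an open immersion. Then $\tau^*V_j$ is a prime divisor of $\Omega$ containing $E_j\cap\Omega$, which proves (ii).

Finally, $\Phi_j\circ\pi$ gives a section of $\delta M$ whose divisor on $\Omega$ is $E_j$. This is (iii). $\square$

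We call an irreducible hypersurface of $\mathbb P^n$ *polar* if $\widehat\sigma$ has a pole along the cone over it.

**Lemma 1.2.2.** *The following hold.*

*(i) $\widehat\sigma$ has a pole of order two along $V_j$. Its class modulo $\widehat T_{x_j}$ has no pole there.*

*(ii) An irreducible hypersurface different from the $V_j$ is polar if and only if it does not meet $\tau(\Omega)$.*

*(iii) $d\ge2k\delta+1$. Equality holds if and only if the $V_j$ are the only polar hypersurfaces, that is, if and only if $\mathbb P^n\setminus\tau(\Omega)$ has codimension at least two.*

*Proof.* Near the general point of the cone over $V_j$, the formula $q=\lambda g(s,v)$ gives coordinates on $N$. In these coordinates $\widehat\sigma(q)=\lambda\chi(sv)/s^2$. Since $\chi(sv)=O(s^2)$ modulo $\widehat T_{x_j}$, we get (i).

Over $\tau(\Omega\setminus\bigcup E_j)$ we have coordinates $q=\lambda f(u)$, and $\widehat\sigma(q)=\lambda\chi(u)$ is regular. Conversely, suppose $\widehat\sigma$ is regular on an open set $U\subset N\setminus\{0\}$. Being a section of $\pi$, it is a closed immersion of $U$ into $\widehat X\cap\pi^{-1}(U)$. Both are integral of the same dimension, so it is an isomorphism. Thus $X$ is smooth and $\tau$ is étale at the corresponding points, which lie in $\Omega$. This proves (ii).

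Write $\widehat\sigma=F/R$ in lowest terms. From $\pi(F(q))=R(q)q$, a common factor of the components of $F$ would divide $R$. So they have none, and $d=\deg R+1$. Now (iii) follows from (i) and (ii). $\square$

**Remark 1.2.3.** Suppose that $\mathbb P(\Lambda)$ meets the Bronowski variety $X$ only at the $x_j$, and that the $Q_j$ have no base points. Then the $Q_j$ are finite, so $X$ is ordinary. Moreover $M$ defines a birational morphism from the blow up of $X$ onto $\mathbb P^n$. It is an isomorphism over the complement of a subset of codimension at least two. Hence (H) holds.

### 1.3 Examples

**Example 1.3.1 (Hilbert's quintic).** Let $X$ be the quintic Veronese surface, so $h=7$. Then $\widetilde X$ is a cubic surface, and $\tau$ contracts the six conics through five of the points $x_j$. The $V_j$ are the six conics through five of the six image points. They are linearly independent. Here $\delta=2$ and $d=25$, so (H) holds.

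**Example 1.3.2 (Sylvester's pentahedron).** Let $X$ be the cubic Veronese threefold, so $h=5$. Then $\tau$ is the standard cubic Cremona transformation of $\mathbb P^3$, and the $V_j$ are the coordinate planes. Here $\delta=1$ and $d=9$, so (H) holds.

**Example 1.3.3 (Scrolls).** Let $X=S(k,\dots,k,2k+1)$, with cone parametrized by
$$\lambda t^a\quad(0\le a\le2k+1),\qquad \lambda u_it^b\quad(0\le b\le k,\ 2\le i\le n).$$
After a substitution $u_i\mapsto u_i-g_i(t)$, with $\deg g_i<k$, we may assume that $x_j$ is given by $t=t_j$, $u=0$. With $w=\prod(t-t_j)$, the projection is
$$q_0=\lambda w^2,\qquad q_1=\lambda tw^2,\qquad q_i=\lambda u_iw .$$
The quadratic terms at $x_j$ show that $V_j=\{q_1=t_jq_0\}$. With $\Pi=\prod(q_1-t_jq_0)$, the inverse is
$$\lambda t^a=q_0^{2k+1-a}q_1^a/\Pi^2,\qquad \lambda u_it^b=q_iq_0^{k-b}q_1^b/\Pi .$$
So $X$ satisfies (H) and is of Sylvester type, for all $n$ and $h$.

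## Chapter 2. The ordinary case

In this chapter $X$ is an ordinary Bronowski variety and $h\ge n+6$.

### 2.1 First considerations

We compare the divisors $Z_j$ near one point of the centre. The use of symmetry is in the spirit of the analysis of fixed curves of tangent hyperplane sections in [CR1, §1].

**Proposition 2.1.1.** *The hypersurfaces $V_1,\dots,V_k$ belong to a pencil. Let $\theta:X\dashrightarrow\mathbb P^1$ be the composition of $\tau$ with the map defined by this pencil. Then $\theta$ is regular at each $x_j$, and $\theta(x_j)$ is the parameter of $V_j$. If $\theta$ is regular at $y\in X^\circ$ and $\theta(y)=\theta(x_j)$, then $y\in\Theta$.*

*Proof.* Consider the vector space
$$\mathcal R=\Big\{(m_2,\dots,m_k)\in\mathbb Q^{k-1}\ :\ x_1\notin\operatorname{Supp}\sum_{l\ge2}m_lZ_l\Big\}.$$
By Lemma 1.2.1, the $Z_l$ are supported on $\Theta$, and at most $n+3$ components of $\Theta$ pass through $x_1$. So $\mathcal R$ has codimension at most $n+3$. Since $k-1\ge n+4$, it is nonzero.

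All the $Z_l$ with $l\ge2$ have multiplicity $2\delta$ at $x_1$. Hence $\mathcal R$ lies in the hyperplane $\sum m_l=0$. By symmetry, $\mathcal R$ is stable under permutations of the coordinates. This hyperplane is an irreducible representation of the symmetric group, so it equals $\mathcal R$.

Therefore, for distinct $l,m\ge2$, the function $(\Phi_l/\Phi_m)\circ\tau$ is a unit at $x_1$. In particular it takes a constant value $c$ on $E_1$. Then $\Phi_l-c\Phi_m$ is a nonzero form of degree $\delta$ vanishing on $V_1$, so it is a multiple of $\Phi_1$. Taking $m=2$, we see that every $\Phi_l$ lies in the span of $\Phi_1$ and $\Phi_2$.

The function $(\Phi_l/\Phi_m)\circ\tau$ differs from $\theta$ by an automorphism of $\mathbb P^1$. So $\theta$ is regular at $x_1$, and its value there is the parameter of $V_1$. The same holds at every $x_j$. Finally, a point $y$ as in the statement lies on $Z_j$, hence on $\Theta$. $\square$

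### 2.2 Moving the centre

So far, the map $\theta$ could depend on the centre. We now show that it does not.

**Proposition 2.2.1.** *Suppose that (H) holds, or that $h\ge\binom{2n+2}{n+1}+2$. Then $\theta$ is independent of the centre, up to automorphisms of $\mathbb P^1$.*

*Proof.* By symmetry it is enough to move one point. Fix $x_2,\dots,x_k$. For $x$ in a dense open set $U\subset X^\circ$, the previous results hold for the centre $(x,x_2,\dots,x_k)$. We mark the corresponding objects with the index $x$, and normalize $\theta_x$ by
$$\theta_x(x_2)=0,\qquad\theta_x(x_3)=\infty,\qquad\theta_x(x_4)=1 .$$
This determines $\theta_x$, so $\rho(x,y)=\theta_x(y)$ is a rational map $X\times X\dashrightarrow\mathbb P^1$. After shrinking $U$, we may assume that $\rho$ is regular at $(x,x)$ and at $(x,x_l)$, for all $x\in U$ and $l\ge2$. We may also assume that
$$\rho(x,y)=\frac{\Phi_{2,x}(\pi_xy)}{\Phi_{3,x}(\pi_xy)},\tag{2.1}$$
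where numerator and denominator are forms on $W$ depending regularly on $x\in U$.

Let $C\subset U$ be a smooth irreducible locally closed curve. We have to show that $\theta_x$ does not vary with $x\in C$.

*Step 1: the choice of $x_1$.* The space $W/(\widehat T_{x_2}+\dots+\widehat T_{x_k})$ has dimension $2n+2$. Let $T(x,y)$ be the determinant, computed in this space, of rational frames of $\widehat T_x$ and $\widehat T_y$. It is a nonzero rational function on $C\times X$. Wherever the frames are bases, it vanishes exactly when $y\in\Theta_x$. By Laplace expansion,
$$T(x,y)=\sum_{i=1}^ru_i(x)w_i(y),\qquad r\le\binom{2n+2}{n+1},\tag{2.2}$$
with $w_i\in\mathbb C(X)$ and with linearly independent $u_i\in\mathbb C(C)$.

Choose $x_1\in C$ where the $u_i$ are regular and their Wronskian does not vanish. Then every nonzero linear combination of the $u_i$ vanishes at $x_1$ to order at most $r-1$. From now on $\tau$, $\sigma$, $\Omega$ and $V_j$ refer to the centre $(x_1,\dots,x_k)$.

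*Step 2: reduction to a common factor.* Write
$$\rho(x,\sigma(q))=a_x(q)/b_x(q),$$
where $a$ and $b$ are coprime forms on $N$, of the same degree, with coefficients in $\mathcal O_{C,x_1}$. At $x=x_1$ this function restricts to $\Phi_2/\Phi_3$. So
$$a_{x_1}=G\Phi_2,\qquad b_{x_1}=G\Phi_3$$
for a nonzero form $G$.

Suppose $G$ is constant. Then, for general $x\in C$, the function $\theta_x\circ\sigma$ is a quotient of forms of degree $\delta$. Since $\sigma$ contracts $V_l$ to $x_l$, this function takes the values $0,\infty,1$ on $V_2,V_3,V_4$. So it equals $\Phi_2/\Phi_3$, and $\theta_x=\theta_{x_1}$, as required.

Suppose instead that $\{G=0\}$ has an irreducible component $P$. Let $\mathcal O$ be the local ring of $C\times\mathbb P^n$ at the generic point of $\{x_1\}\times P$. It is regular of dimension two. Its maximal ideal is generated by a parameter $\epsilon$ of $C$ and a local equation $s$ of $P$. After dehomogenizing, $a$ and $b$ are coprime elements of this ideal. So the map $\rho(x,\sigma(q))$ is not defined along $\{x_1\}\times P$. We show that this is impossible under either hypothesis.

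*Step 3: the case (H).* If $P=V_j$, then $\sigma$ maps its general point to $x_j$, and $\rho$ is regular at $(x_1,x_j)$. Otherwise, by Lemma 1.2.2, the general point of $P$ is $\tau(y)$ with $y\in X^\circ\setminus\Theta$. Then $y\notin Z_3$, so $\rho$ is regular at $(x_1,y)$ by (2.1). Both cases give a contradiction.

*Step 4: the case of large $h$.* Write the $k$ values $\theta_x(x),\theta_x(x_2),\dots,\theta_x(x_k)$ as $(\alpha_l:\beta_l)$, with $\alpha_l,\beta_l\in\mathcal O_{C,x_1}$ not both vanishing at $x_1$. These values are distinct at $x=x_1$. So any two of the $k$ elements
$$\beta_la-\alpha_lb\in\mathcal O$$
generate the ideal $(a,b)$. They are therefore pairwise coprime non-units. None of them is divisible by $\epsilon$, because $\theta_{x_1}$ is not constant.

Choose a prime factor of each. At most one of these factors is associated to $s$. The others define at least $k-1$ distinct prime divisors of $C\times\mathbb P^n$, each dominating both factors. The general point of such a divisor is $(x,\tau(y))$, where $y\in X^\circ$, the map $\rho$ is regular at $(x,y)$, and $\theta_x(y)$ is one of the $k$ values above. By Proposition 2.1.1, $y\in\Theta_x$. Hence $T$ vanishes along all these divisors.

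Multiply $T$ by a power of $s$, so that all the functions $w_i\circ\sigma$ are regular at the generic point of $P$ and not all vanish there. Then $T$ lies in $\mathcal O$ and is divisible by $k-1$ distinct primes. So its image in the discrete valuation ring $\mathcal O/(s)$ is divisible by $\epsilon^{k-1}$.

Evaluating (2.2) at a general point of $P$, we obtain a nonzero linear combination of the $u_i$ vanishing at $x_1$ to order at least $k-1$. By Step 1, $k\le r$. Thus $h\le\binom{2n+2}{n+1}+1$, a contradiction. $\square$

### 2.3 Conclusion

We collect the results of this chapter. They give Theorem A.

**Theorem 2.3.1.** *Let $X\subset\mathbb P^{h(n+1)-1}$ be an ordinary Bronowski variety of dimension $n\ge2$, with $h\ge n+6$. Then its fundamental hypersurfaces belong to a pencil.*

*Suppose moreover that (H) holds, or that $h\ge\binom{2n+2}{n+1}+2$. Then $X$ is of Sylvester type, and the map $t:X\dashrightarrow\mathbb P^1$ has the following properties.*

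*(i) It is unique up to automorphisms of $\mathbb P^1$, and its general fibre is irreducible.*

*(ii) If two among $h$ smooth points of $X$ lie on the same general fibre, then the $h$ tangent spaces do not span $\mathbb P(W)$.*

*(iii) Under (H), the general fibre has degree at most $\delta(2\delta+1)^{n-1}\le2^{n^2}$.*

*Proof.* By Propositions 2.1.1 and 2.2.1 we can take $t=\theta$. The pencil is determined by $V_1$ and $V_2$. It has an integral member, so its general member is integral. This proves (i).

By Proposition 2.1.1, the fibre through $x_1$ lies in $\Theta$. This gives (ii) for general points, and the condition is closed.

For (iii), choose a complement of $\Lambda$ in $W$ and write
$$\widehat\sigma(q)=q+\sum_j\sigma_j(q),\qquad\sigma_j(q)\in\widehat T_{x_j}.$$
By Lemma 1.2.2 and (H), each $\Phi_j^2\sigma_j$ is polynomial. On a general member $V$ of the pencil, all the $\Phi_j$ are proportional. So $\sigma|_V$ is given by forms of degree $2\delta+1$, and $\sigma(V)$ has degree at most $\delta(2\delta+1)^{n-1}$. The last inequality follows from $\delta\le2^{n-1}$. $\square$

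## Chapter 3. The case of minimal degree

Under (H), a general line of $\mathbb P^n$ is contained in $\tau(\Omega)$. We use this to follow one decomposition along a whole line of $\mathbb P(W)$.

### 3.1 Decompositions near the secant variety

Let $X$ be an ordinary Bronowski variety. Choose nonzero vectors over the points of the centre, still denoted $x_j$, and set $p_0=x_1+\dots+x_k$. The sums $x_1'+\dots+x_k'$, with $x_j'\in\widehat X$ close to $x_j$, form a smooth analytic germ $\Sigma$ at $p_0$. Its tangent space is $\Lambda$, and the $x_j'$ are holomorphic functions on it. Let $B$ be the blow up along $\Sigma$ of a neighbourhood of $p_0$ in $W$. Its fibre over $p_0$ is $\mathbb P(N)$.

**Lemma 3.1.1.** *Every compact subset of $\tau(\Omega)$ has a neighbourhood in $B$ carrying a holomorphic map $\xi$ to $X(h)$, with the following properties.*

*(i) If $\omega\in\Omega$ lies over $y\in X$, then $\xi(\tau(\omega))=\{x_1,\dots,x_k,y\}$.*

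*(ii) If $\omega\notin\bigcup E_j$, and $p\notin\Sigma$ is close to $\tau(\omega)$ in $B$, then $\xi(p)$ is the only $h$-tuple close to $\{x_1,\dots,x_k,y\}$ whose span contains $p$.*

*Proof.* Fix $\omega_0\in\Omega$. Suppose we have a holomorphic germ on $\Sigma\times\Omega\times\mathbb C$ at $(p_0,\omega_0,0)$, of the form
$$(p',\omega,\epsilon)\longmapsto p'+\epsilon\,\Psi(p',\omega,\epsilon),\tag{3.1}$$
where $\pi\Psi(p_0,\omega,0)$ is a nonzero vector representing $\tau(\omega)$. This germ pulls the ideal of $\Sigma$ back to $(\epsilon)$, so it lifts to $B$. The lift is transversal to the exceptional divisor. On $\epsilon=0$ it is a map over $\Sigma$, equal to $\tau$ over $p_0$. Since $\tau$ is étale on $\Omega$, the lift is a local isomorphism. We construct such coordinates on $B$ for every $\omega_0$.

Suppose $\omega_0=y$ is not on $\bigcup E_j$. Take a chart $\chi$ at $y$, and put
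$$\Psi=\chi(u),\qquad\xi=\{x_1',\dots,x_k',\chi(u)\}.$$
The vectors $x_1,\dots,x_k,y$ are independent. So any expression of $p$ in terms of a nearby $h$-tuple has its first $k$ summands close to the $x_j$, and its last summand small. It is therefore of the form (3.1). This proves the uniqueness in (ii).

Suppose now $\omega_0\in E_j$. Take a chart $\chi$ at $x_j$ and coordinates $\omega=(s,v)$ as in Lemma 1.2.1. Write $x_j'=\lambda\chi(u)$. Put $\psi(z)=\chi(u+zv)$, and let $z_1,z_2$ be the roots of $z^2-sz-\epsilon$. Let $\ell(z)$ be the linear polynomial interpolating $\psi$ at $z_1$ and $z_2$. Newton's interpolation formula gives
$$\ell(0)=\psi(0)+\epsilon\,\psi[0,z_1,z_2].$$
The second divided difference $\psi[0,z_1,z_2]$ is symmetric in $z_1,z_2$, so it is holomorphic in $(u,v,s,\epsilon)$.

Set $\Psi=\lambda\psi[0,z_1,z_2]$. For $u=0$ and $\epsilon=0$ the roots are $0$ and $s$, and
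$$\pi\Psi=\lambda f(sv)/s^2=\lambda g(s,v).$$
So we obtain a germ of the form (3.1). Define $\xi$ as the tuple formed by $\psi(z_1)$, $\psi(z_2)$ and the $x_l'$ with $l\ne j$. It is holomorphic and satisfies (i). When $z_1\ne z_2$, its span contains
$$p'+\epsilon\Psi=\lambda\ell(0)+\sum_{l\ne j}x_l' .$$

By the uniqueness in (ii), these germs agree at the points of $\tau(\Omega)$ off the $V_j$. By the identity principle they also agree at the remaining points. So they glue near any compact subset of $\tau(\Omega)$. $\square$

### 3.2 The Bronowski conjecture

**Theorem 3.2.1.** *If $X$ satisfies (H), then $X$ is generically identifiable.*

*Proof.* Let $\mathcal S\subset X(h)\times\mathbb P(W)$ be the abstract secant variety. It is irreducible. By Terracini's Lemma, its projection to $\mathbb P(W)$ is dominant and generically finite. The preimage of a general line under a dominant morphism from an irreducible variety to a projective space is irreducible [La, Theorem 3.3.1]. So it is enough to lift a general line to $\mathcal S$.

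Take general vectors $x_1,\dots,x_h\in\widehat X$, distinct numbers $a_1,\dots,a_h$, and general $w_0,w_1\in W$. Consider the family of lines
$$p(z,\eta)=\sum_{j=1}^h(z-a_j)x_j+\eta(w_0+zw_1),$$
where $z\in\mathbb P^1$ and $\eta$ lies in a small disc $\Delta$. Near $z=\infty$ we divide by $z$. Let $Y$ be the blow up of $\mathbb P^1\times\Delta$ at the points $(a_i,0)$. Its fibre over $\eta=0$ is the union of the strict transform $L_0$ and the exceptional curves $L_1,\dots,L_h$. We define a holomorphic map $\xi$ to $X(h)$ near this fibre.

At a point $(z,0)$ with $z\ne a_i$ for all $i$, the addition map $\widehat X^h\to W$ is étale at $((z-a_j)x_j)_j$. Its local inverse defines $\xi$ there.

Now fix $i$, and use the centre formed by the $x_j$ with $j\ne i$, with $p_0=p(a_i,0)$. Modulo $\Lambda$, the two partial derivatives of $p$ at $(a_i,0)$ are $x_i$ and $w_0+a_iw_1$. They are independent. So $p$ pulls the ideal of $\Sigma$ back to the maximal ideal, and lifts to a map from a neighbourhood of $L_i$ in $Y$ to $B$.

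This lift sends $L_i$ isomorphically onto a general line through $\tau(x_i)\in\tau(\Omega)$. By (H) and Lemma 1.2.2, that line is contained in $\tau(\Omega)$. Then Lemma 3.1.1 defines $\xi$ near $L_i$. By part (ii) of that lemma, the two definitions agree near $L_0\cap L_i$.

Since $Y\to\Delta$ is proper, $\xi$ is defined on the whole fibre over every small $\eta\ne0$. The map $z\mapsto(\xi(z,\eta),p(z,\eta))$ is holomorphic on $\mathbb P^1$, hence algebraic. It takes values in $\mathcal S$, because it does so on an open set. For general $w_0,w_1$ and general small $\eta$, the line $p(\cdot,\eta)$ is general. This completes the proof. $\square$

Sylvester found the summands of a binary form of degree $2h-1$ as the roots of a covariant of degree $h$, the *canonizant*. The same happens for all long canonical forms satisfying (H).

**Corollary 3.2.2.** *Suppose that $X$ satisfies (H) and $h\ge n+6$. Then there is a homogeneous polynomial map of degree $h\delta$, from $W$ to the binary forms of degree $h$, with the following property. For general $p=x_1+\dots+x_h$, the roots of the image of $p$ are $t(x_1),\dots,t(x_h)$.*

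*Proof.* By Theorems 2.3.1 and 3.2.1, the values $t(x_j)$ define a rational map $\mathbb P(W)\dashrightarrow\mathbb P^1(h)=\mathbb P^h$. We compute its degree on a general line, using the surface $Y$ above.

The image of each $L_i$ in $\mathbb P^n$ avoids the base locus of the pencil, and $t$ is regular at the $x_j$. So applying $t$ to $\xi$ gives a holomorphic map to $\mathbb P^h$ near the central fibre. It is constant on $L_0$ and has degree $\delta$ on each $L_i$. Hence it has degree $h\delta$ on the nearby fibres. $\square$

### 3.3 Description of a counterexample

The following construction modifies the one of Verra, described in [CR2, §3], by using fibres that are not linear.

**Proposition 3.3.1.** *There is an ordinary Bronowski variety $X\subset\mathbb P^{19}$, of dimension $9$, with four apparent double points.*

*Proof.* Let $\gamma(t)=(1,t,t^2,t^3)$, and let $\Gamma\subset\mathbb C^4$ be the cone over the twisted cubic. In $W=(\mathbb C^4)^5$, let $\widehat X$ be the closure of the set of vectors
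$$(p_0,\dots,p_4)=\big(\lambda\gamma(t),\ w,\ tw+a,\ tw+b,\ t^2w+t(a+b)\big),$$
with $\lambda,t\in\mathbb C$, $w\in\mathbb C^4$ and $a,b\in\Gamma$. It has dimension $10$.

For $t\ne t'$, we use on the last four factors the coordinates $p_1,p_2$ and
$$\ell=\frac{p_4-t'p_2-tp_3+tt'p_1}{t-t'},\qquad\ell'=\frac{p_4-tp_2-t'p_3+tt'p_1}{t-t'} .$$
Vectors of $\widehat X$ with parameters $t$ and $t'$ then have the respective coordinates
$$(w,\ tw+a,\ a,\ b)\qquad\text{and}\qquad(w',\ t'w'+a',\ -b',\ -a').$$

Write a general $p$ as a sum of two vectors of $\widehat X$. Since the twisted cubic is OADP, $p_0$ determines $(\lambda,t)$ and $(\lambda',t')$ up to order. Fix the order. The equations $a-b'=\ell(p)$ and $b-a'=\ell'(p)$ have two solutions each, and then $w,w'$ are determined. So $X$ has four apparent double points.

Next, write a general $p$ as the sum of a vector of $\widehat T_x$ and a vector of $\widehat X$. We mark the variations of the parameters at $x$ with dots. Since the twisted cubic is Bronowski, $p_0$ determines $\dot\lambda,\dot t,\lambda',t'$. Subtracting the contribution of $\dot t$ from $p$, we get prescribed general values for $\dot a-b'$ and $\dot b-a'$. Here $\dot a$ and $\dot b$ are tangent to $\Gamma$ at $a$ and $b$. For the same reason each of these equations has one solution, and then $\dot w,w'$ are determined. So $X$ is Bronowski.

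Finally, a vector of $\widehat T_x$ satisfies
$$p_4-t(p_2+p_3)+t^2p_1=\dot t(a+b),\qquad p_2-p_3=\dot a-\dot b,$$
$$p_1=\dot w,\qquad p_2=\dot tw+t\dot w+\dot a .$$
For $\dot t\ne0$ and general $p_1,\dots,p_4$, these equations can be solved in turn for $(a,b)$, $(\dot a,\dot b)$, $\dot w$ and $w$. So the tangent variety of $X$ is a cone over the tangent surface of the twisted cubic, and is a hypersurface. Hence $X$ is ordinary. $\square$

The second fundamental form of an ordinary variety has no kernel, so its Gauss map is non degenerate. Therefore this example contradicts [MM, Conjecture 1.4].

### 3.4 The classification in Picard number one

We use the theorem of Kobayashi and Ochiai [KO]: if $X$ is smooth, $A$ is ample and $-K_X\equiv\iota A$, then $\iota\le n+1$, with equality only for $(\mathbb P^n,\mathcal O(1))$.

**Theorem 3.4.1.** *Let $X$ be a smooth variety of dimension $n\ge2$ and Picard number one, satisfying (H) with $h\ge3$. Then $X$ is the quintic Veronese surface, with $h=7$, or the cubic Veronese threefold, with $h=5$.*

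*Proof.* Since $X$ is rational, $\operatorname{Pic}X=\mathbb ZA$, with $A$ ample. Write $H\equiv\mu A$ and $-K_X\equiv\iota A$.

By (H), $\Omega$ is isomorphic to the complement in $\mathbb P^n$ of a subset of codimension at least two. So it has only constant units, $\operatorname{Pic}\Omega=\mathbb ZM$, and the sections of $mM$ on $\Omega$ are the forms of degree $m$ on $N$. In particular, at most $n+1$ independent sections of $H$ are singular at all the $x_j$. Hence $h^0(H)\le h(n+1)$, and $X$ is linearly normal.

*Step 1: the components of $\Theta$.* By excision, $M$ and the components of $\widetilde\Theta$ form a basis of $\operatorname{Pic}\widetilde X\cong\mathbb Z^{k+1}$. So $\Theta$ has exactly $k$ components.

Attach to each divisor the vector of its multiplicities at $x_1,\dots,x_k$. By Lemma 1.2.1 (iii), the vectors of the $Z_j$ are independent. So the vectors of the components of $\Theta$ form a basis of $\mathbb Q^k$. By symmetry this basis is stable under permutations of the coordinates. The number of its orbits is the dimension of the space of invariants of $\mathbb Q^k$, which is one.

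Therefore all the components have the same class $cA$, the same sum of multiplicities $\beta$, and the same coefficient $a$ in $\Theta$. Let $\alpha$ be the sum of the coefficients of $Z_j$. Comparing classes and multiplicities of $Z_j$ and of $\Theta$, we get
$$\delta\mu=c\alpha,\qquad2k\delta+1=\alpha\beta,\qquad(n+1)\mu-\iota=akc,\qquad n+3=a\beta .$$

The class $A$ is an integral combination of $M$ and the components of $\widetilde\Theta$. So $\mu$ and $c$ are coprime. By the second equation, $\alpha$ is odd and prime to $\delta$. The first equation then gives $\mu=\alpha$ and $c=\delta$. Hence $\mu$ is odd, and
$$2\iota=2(n+1)\mu-a(\mu\beta-1)=(n-1)\mu+a .\tag{3.2}$$

*Step 2: $\mu\ne1$.* Suppose $\mu=1$. Then $\alpha=1$, so $Z_1$ and $Z_2$ are distinct prime divisors. Let $\zeta_1,\zeta_2\in H^0(\delta H)$ be their equations.

Move $x_2$ in a general direction, and let $\dot\zeta$ be the derivative of $\zeta_1$. It has multiplicity at least $2\delta+1$ at $x_1$, and at least $2\delta$ at $x_3,\dots,x_k$. At $x_2$ it has multiplicity exactly $2\delta-1$, since its leading form is, up to sign, a directional derivative of that of $\zeta_1$.

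So $\dot\zeta\,\zeta_2/\zeta_1$ has order at least $2\delta$ along every $E_j$, and gives a regular section of $\delta M$ on $\Omega$. It therefore comes from a form on $N$, and has no poles on $X$. Since $Z_1$ and $Z_2$ are distinct and prime, $\dot\zeta$ is a constant multiple of $\zeta_1$. This contradicts its multiplicity at $x_2$.

*Step 3: the remaining cases.* We now have $\mu\ge3$, and (3.2) gives $(n-1)\mu+a\le2n+2$.

If $n=2$, then $X=\mathbb P^2$ and $\mu+a=6$. Since $a$ divides $5$, we get $\mu=5$.

If $n\ge3$, then $\mu=3$ and $n+a\le5$. By (3.2), $n+a$ is odd, so $n+a=5$ and $\iota=n+1$. Thus $X$ is $\mathbb P^3$ or $\mathbb P^4$, embedded by the complete system of cubics. For $\mathbb P^4$ we would have $h=7$, $a=1$ and $\beta=7$. Then $12\delta+1=21$, which is impossible.

By linear normality, the two remaining varieties are those of Examples 1.3.1 and 1.3.2. $\square$
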